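\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nil}{\varnothing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}

\title[The minimal rank of a family of equivariant bundles]{The minimal rank of a family of equivariant vector bundles on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the least rank in which $\PGL_{n+1}$-equivariant vector bundles on $\PP^n$ have moduli, for $n=3$ and for all $n\ge 21$. It is $48$ for $n=3$. For $n\ge21$ it is $n^2(n^2+12n+17)/6-n-1$, and up to twist and duality there is just one family of that rank. This family exists for every $n\ge3$, and for $n\ge9$ its rank is below the minimum suggested by Manivel and Hirschowitz.
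\end{abstract}

\maketitle

\section{Introduction}

Vector bundles that are equivariant under $\PGL_{n+1}$ are among the basic objects on $\PP^n$. The irreducible ones are the Schur powers of the cotangent bundle, and they have no equivariant deformations. All others are built from these by extensions, and once the rank is large enough they vary in families. The question is where this begins.

Let $s_n$ be the least rank in which there are infinitely many indecomposable equivariant bundles on $\PP^n$, up to twist by line bundles. Ballico and Ellia \cite{BE} classified homogeneous bundles of rank less than $2n$. Hille showed that $s_2=24$; see \cite[Example 7.3]{OR} and \cite[\S1]{MH}. The best general bounds are due to Manivel and Hirschowitz \cite[Propositions 2 and 3]{MH}:
\[
\binom n3\le s_n\le\min(r_n,r_n'),
\]
where
\[
r_n=\frac{n(n+3)(n^2-1)}3,\qquad r'_n=\frac{n^2(n+3)^2}4-1.
\]
They pose the problem of finding $s_n$, and ask whether the upper bound is sharp, in particular whether $s_3=48$ \cite[\S1 and Problem A]{MH}.

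In Section \ref{sec:statement} we construct equivariant bundles $E_\xi$, for $\xi\in\PP^1$, of rank
\[
\rho_n=\frac{n^2(n^2+12n+17)}6-n-1.
\]
Our result reads as follows.

\begin{maintheorem}
Let $n\ge3$.
\begin{enumerate}
\item The bundles $E_\xi$ are indecomposable and pairwise non-isomorphic. Hence $s_n\le\rho_n$, and $s_n<\min(r_n,r_n')$ for $n\ge9$.
\item Let $n\ge21$. Up to twist, all but finitely many indecomposable equivariant bundles of rank at most $\rho_n$ are of the form $E_\xi$ or $E_\xi^\vee$. In particular $s_n=\rho_n$.
\item We have $s_3=48$.
\end{enumerate}
\end{maintheorem}

Thus $s_n$ grows like $n^4/6$, whereas the earlier bounds grow like $n^3/6$ and $n^4/4$. We do not determine $s_n$ for $4\le n\le20$.

As in \cite{MH}, we use the description of equivariant bundles by a quiver with relations, due to Bondal--Kapranov \cite{BK}, Hille \cite{Hi} and Ottaviani--Rubei \cite{OR}. The part of the quiver that can occur in rank at most $\rho_n$ has many relations, and it has infinite representation type. We show that, apart from one vertex and its dual, it breaks into three overlapping pieces, each of which can be treated by a quadratic form. The exceptional vertex has multiplicity at most one. The choices made there are then absorbed by a torus of automorphisms, except in one configuration, and this configuration gives the bundles $E_\xi$.

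Section \ref{sec:modules} sets up the module category and proves an inequality for families of minimal size. Section \ref{sec:statement} contains the construction of $E_\xi$. The quadratic forms are analysed in Section \ref{sec:forms}, and part (2) of the theorem is proved in Section \ref{sec:proof}. In Section \ref{sec:three} we treat $\PP^3$ by a separate argument.

\subsection{Notation and preliminaries}
The ground field $k$ is algebraically closed of characteristic zero. Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$. A \emph{weight} is a non-increasing sequence $\lambda\in\ZZ^n$. The Schur power $S_\lambda\Omega$ has rank
\[
D(\lambda)=\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{j-i}.
\]
A \emph{shift} of $\lambda$ is obtained by adding a multiple of $(1,\dots,1)$. The \emph{mirror} of $\lambda$ is $\lambda'=(-\lambda_n,\dots,-\lambda_1)$. For partitions $\mu$ and $\nu$ we write
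\[
(\mu|\nu)=(\mu_1,\mu_2,\dots,0,\dots,0,\dots,-\nu_2,-\nu_1).
\]
For a real number $x$ we put $x_+=\max(x,0)$.

\section{The module category}\label{sec:modules}

\begin{definition}
A \emph{module} is a finite dimensional $\ZZ^n$-graded module $M$ over $k[\theta_1,\dots,\theta_n]$, where $\deg\theta_i=e_i$, such that $M_\lambda=0$ unless $\lambda$ is a weight. Its \emph{dimension vector} is $d=(\dim M_\lambda)_\lambda$. The \emph{rank} of $M$, or of $d$, is $\sum_\lambda d_\lambda D(\lambda)$.
\end{definition}

A module is thus a representation of the quiver whose vertices are the weights, with arrows $\lambda\to\lambda+e_i$. Every square in $\ZZ^n$ commutes. If one of its two middle corners lies outside the support, the path through the other one is zero. We write $k_x$ for the simple module at a vertex $x$.

\begin{theorem}[{\cite{BK}, \cite{Hi}, \cite[Theorem 5.9]{OR}; see \cite[Theorem 13]{MH}}]
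The category of $\PGL_{n+1}$-equivariant bundles on $\PP^n$ is equivalent to the category of modules, with $S_\lambda\Omega$ corresponding to $k_\lambda$.
\end{theorem}

Twisting a bundle shifts its dimension vector, and dualizing mirrors it. On modules, the rule $M_\lambda\mapsto (M_{\lambda'})^*$ defines a duality that preserves ranks.

\begin{definition}
A dimension vector is \emph{infinite} if it belongs to infinitely many isomorphism classes of modules. It is \emph{minimal} if it is infinite and no componentwise smaller vector is infinite.
\end{definition}

All but finitely many modules with a given minimal dimension vector are indecomposable, so a minimal vector has connected support. Up to shift there are only finitely many vectors of a given rank with connected support. Hence $s_n$ is the least rank of a minimal vector.

The next lemma uses duality of orbits in place of reflection functors, an idea that goes back to Kac \cite{Kac}. It relies on the following theorem of Pyasetskii \cite{Py}: a connected algebraic group has finitely many orbits on a representation if and only if it has finitely many orbits on the dual representation.

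\begin{lemma}\label{lem:neighbours}
If $d$ is minimal, then for every vertex $x$
\[
2d_x\le\sum_{y\to x}d_y+\sum_{x\to y}d_y.
\]
\end{lemma}

\begin{proof}
Let $M$ be indecomposable with dimension vector $d$. Let $I\subset M_x$ be the sum of the images of the incoming arrows, and $K\subset M_x$ the common kernel of the outgoing ones. Then $K\subset I$, since $k_x$ is not a summand. Restrict to infinitely many $M$ having the same values of $\sigma=\dim K$, $r=\dim I/K$ and $\tau=\dim M_x/I$. We show that
\[
2\sigma+r\le\sum_{y\to x}d_y.
\]
Adding the dual inequality for $2\tau+r$ then gives the lemma.

The inequality is clear if $\sigma=0$. Otherwise minimality allows us to assume that $N=M/K$ is fixed. Put $E=\Ext^1(N,k_x)$ and $e=\dim E$. An extension is described by a linear form on $\bigoplus_{y\to x}N_y$, modulo the forms that factor through $N_x$. Thus $e\le\sum_{y\to x}d_y-r$, and it suffices to prove $e\ge2\sigma$.

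Since $\Hom(k_x,N)=0$, the orbits of $\Aut N$ on the Grassmannian $\Gr(i,E)$ correspond bijectively to the isomorphism classes of modules that are extensions of $N$ by $k_x^i$ and have no summand $k_x$. So there are finitely many orbits for $i<\sigma$, and infinitely many for $i=\sigma$. Suppose $e-\sigma<\sigma$. Then the connected group $\Aut N\times\GL_{e-\sigma}$ has finitely many orbits on $\Hom(k^{e-\sigma},E)$, and therefore on $\Hom(E,k^{e-\sigma})$. Taking kernels of surjections, we find finitely many orbits on $\Gr(\sigma,E)$, a contradiction.
\end{proof}

Let $S$ be a finite connected set of weights. The modules supported in $S$ are the modules over an algebra $A_S$, given by the full subquiver on $S$ with quadratic relations. Its \emph{Tits form} is
\[
q_S(d)=\sum_xd_x^2-\sum_{x\to y}d_xd_y+\sum_{x\Rightarrow y}d_xd_y .
\]
Here $x\Rightarrow y$ means that $y=x+e_i+e_j$ with $i\ne j$, and that a path in $S$ leads from $x$ to $y$. These pairs index a minimal set of relations.

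Let $P_x$ be the projective cover of $k_x$ over $A_S$. The algebra is \emph{separated} if, for every $x$, distinct indecomposable summands of the radical of $P_x$ are supported in distinct connected components of the quiver obtained by deleting $x$ and all its predecessors.

\begin{theorem}\label{thm:bongartz}
Suppose that $A_S$ is separated and that $q_S(d)>0$ for all nonzero $d\ge0$. Then $A_S$ has finitely many indecomposable modules. Taking dimension vectors puts them in bijection with the integer vectors $d\ge0$ such that $q_S(d)=1$.
\end{theorem}

\begin{proof}
A separated algebra has a preprojective component, by Bautista and Larri\'on \cite{BL}; see \cite[Theorem IX.4.5]{ASS}. For algebras with such a component the statement is Bongartz's theorem \cite[Theorem 3.3]{Bo}.
\end{proof}

\section{The minimal rank --- statement}\label{sec:statement}

We name the weights that we shall need:
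\[
\begin{array}{llll}
o=(\nil|\nil), & a=(\nil|1), & p=(\nil|2), & m=(\nil|11),\\
z=(1|1), & b=(1|2), & c=(1|11), & \\
u=(\nil|3), & v=(\nil|21), & w=(\nil|111), & \\
t=(1|3), & y=(1|111), & \varphi=(\nil|4), & \psi=(\nil|1111),\\
\alpha=(\nil|31), & \beta=(\nil|22), & \gamma=(\nil|211). &
\end{array}
\]
The construction uses seven of them, all defined for $n\ge3$. They span the following subquiver, whose only relation is the commutativity of the square:
\[
\begin{array}{ccccccc}
 & & p & \longrightarrow & a & \longrightarrow & o\\
 & & \downarrow & & \downarrow & & \\
t & \longrightarrow & b & \longrightarrow & z & \longleftarrow & c.
\end{array}
\]
As an abstract algebra this is one of the tame concealed algebras classified by Happel and Vossieck \cite{HV}.

\begin{definition}
Fix three distinct lines $\ell_1,\ell_2,\ell_3\subset k^2$. For a line $\xi\subset k^2$, let $M(\xi)$ be the module with
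\[
M_a=M_b=M_z=k^2,\quad M_p=\ell_1,\quad M_c=\ell_2,\quad M_o=k^2/\ell_3,\quad M_t=\xi,
\]
all maps being the natural ones. Let $\delta$ be its dimension vector and $E_\xi$ the corresponding bundle. Let $X_0$ be the submodule obtained by omitting $M_t$.
\end{definition}

The modules $M(\xi)$ are the nonsplit extensions of $k_t$ by $X_0$. The bundles $E_\xi$ therefore form an algebraic family over $\PP^1$.

\begin{theorem}\label{thm:main}
Let $n\ge3$.
\begin{enumerate}
\item The bundles $E_\xi$ have rank $\rho_n$, and are indecomposable and pairwise non-isomorphic. Hence $s_n\le\rho_n$, and $s_n<\min(r_n,r_n')$ for $n\ge9$.
\item Let $n\ge21$. Up to twist, all but finitely many indecomposable equivariant bundles of rank at most $\rho_n$ are of the form $E_\xi$ or $E_\xi^\vee$. In particular $s_n=\rho_n$.
\item We have $s_3=48$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part (1)]
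A homomorphism $M(\xi)\to M(\eta)$ is an endomorphism of $k^2$ that preserves the three lines $\ell_i$ and sends $\xi$ into $\eta$. It is a scalar, and it is zero unless $\xi=\eta$. The same reasoning shows that $X_0$ is indecomposable. We have $D(o)=1$, $D(a)=n$, $D(p)=n(n+1)/2$, $D(z)=n^2-1$, and
\[
D(b)=\tfrac{(n-1)n(n+2)}2,\quad D(c)=\tfrac{(n-2)n(n+1)}2,\quad D(t)=\tfrac{n(n^2-1)(n+3)}6 .
\]
Summing with the multiplicities $\delta$ gives $\rho_n$. Finally,
\[
r_n-\rho_n=\frac{n^2(n^2-6n-19)}6+1,\qquad r_n'-\rho_n=\frac{n^2(n^2-6n-7)}{12}+n,
\]
and both are positive for $n\ge9$.
\end{proof}

\section{Numerical criteria}\label{sec:forms}

In this section and the next, $n\ge21$. Put
\begin{align*}
C&=\{o,z,a,b,c,p,m,a',b',c',p',m'\},\\
F&=\{o,a,b,c,p,m,u,v,w,\varphi,\psi,t,y,\alpha,\beta,\gamma\}.
\end{align*}
Let $F'$ be the mirror of $F$, and let $W=F\cup F'\cup\{z\}$. An arrow in $W$ starting at $(\mu|\nu)$ adds a box to $\mu$ or removes a box from $\nu$. So the arrows in $W$ are
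\begin{gather*}
\varphi\to u;\quad \alpha\to u,v;\quad \beta\to v;\quad \gamma\to v,w;\quad \psi\to w;\\
u\to p,t;\quad v\to p,m;\quad w\to m,y;\quad t\to b;\quad y\to c;\\
p\to a,b;\quad m\to a,c;\quad a\to o;\quad a,b,c\to z,
\end{gather*}
together with their mirrors, which point the opposite way. The relations in $C$ are
\[
p\Rightarrow z;\quad m\Rightarrow z,o;\quad a\Rightarrow a';\quad b\Rightarrow b';\quad c\Rightarrow a',b',c'
\]
and their mirrors. The relations in $F$ are
\begin{gather*}
m\Rightarrow o;\quad u\Rightarrow b;\quad v\Rightarrow a,b,c;\quad w\Rightarrow a,c;\\
\varphi\Rightarrow t;\quad \alpha\Rightarrow p,t;\quad \beta\Rightarrow m;\quad \gamma\Rightarrow p,m,y;\quad \psi\Rightarrow m,y.
\end{gather*}

In the two propositions below, the name of a vertex also stands for the corresponding real coordinate. For a quadratic form $q$, write $L_x=\partial q/\partial x$. Suppose that the minimum of $q$ on the nonnegative part of the unit sphere is at most $0$. By Lagrange multipliers, every point where it is attained satisfies
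\begin{equation}\label{eq:kkt}
L_x\le0\ \text{ if }x>0,\qquad L_x\ge0\ \text{ if }x=0.
\end{equation}

\begin{proposition}\label{prop:centre}
The form $Q=q_C+t^2-tb+t'^2-t'b'$ is nonnegative on nonnegative vectors. Among these it vanishes only on the multiples of $\delta$ and of $\delta'$.
\end{proposition}

\begin{proof}
Since $Q(\delta)=Q(\delta')=0$, it suffices to show that every nonzero nonnegative solution of \eqref{eq:kkt} is a multiple of $\delta$ or $\delta'$. Up to mirror symmetry, the derivatives are
\begin{align*}
L_t&=2t-b, & L_a&=2a-p-m-o-z+a'+c',\\
L_p&=2p-a-b+z, & L_b&=2b-p-t-z+b'+c',\\
L_m&=2m-a-c+z+o, & L_c&=2c-m-z+a'+b'+c',\\
L_o&=2o-a-a'+m+m', & L_z&=2z-\Sigma,
\end{align*}
where $\Sigma=a+b+c-p-m+a'+b'+c'-p'-m'$.

\emph{Step 1: estimates on one side.} We always have $2t\le b$ and $2o\le a+a'$. From $L_b$ we get
\begin{equation}\label{eq:b}
b>0\ \Longrightarrow\ 3b\le2(p+z-b'-c').
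\end{equation}
In particular $3b\le2(p+z)$ in all cases, and $L_p$ gives
\begin{equation}\label{eq:p}
p>0\ \Longrightarrow\ 4p+z\le3a.
\end{equation}
We claim that $m>0$ implies $p>0$, and that
\begin{equation}\label{eq:a}
a>0\ \Longrightarrow\ 3a+a'+2c'\le2p+2z.
\end{equation}
If $m=0$, then \eqref{eq:a} follows from $L_a\le0$ and $2o\le a+a'$. Let $m>0$. Then $a>0$, for otherwise $c\ge2m+z$ and $2c\le m+z$. Also $c>0$, for otherwise $L_m+L_a\le0$ gives $p\ge m+a$, against \eqref{eq:p}. Hence
\[
0\ge2L_m+L_a+L_c=2m+o-p+2a'+b'+2c',
\]
so $p\ge m+o>0$. Now $L_a\le0$ gives $2a+a'+c'\le2p+z$. With \eqref{eq:p} this implies $a+2a'+2c'\le z$. The sum of the last two inequalities implies \eqref{eq:a}.

Combining \eqref{eq:p} and \eqref{eq:a}, we obtain
\begin{equation}\label{eq:z}
p>0\ \Longrightarrow\ 2p+a'+2c'\le z.
\end{equation}
In particular $2p\le z$ in all cases. The mirrors of all these statements hold too.

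\emph{Step 2: one side is small.} If $z=0$, then $p,m,a,b,c,t$ and their mirrors vanish in turn, and so does $o$. Thus $z>0$ and $\Sigma\ge2z$. We have
\[
a+a'\le z+\tfrac12(p+p'),\qquad b+b'\le\tfrac45z+\tfrac25(p+p').
\]
When both terms on a left hand side are positive, this follows by adding \eqref{eq:a}, respectively \eqref{eq:b}, to its mirror. When only one is positive, use $2p\le z$ or $2p'\le z$.

If $a+b+c\ge z$ and $a'+b'+c'\ge z$, then $2c\le m$ and $2c'\le m'$, and so $\Sigma\le\frac95z$. This is impossible. By symmetry we may assume that $a'+b'+c'<z$.

\emph{Step 3: conclusion.} Now $L_{p'}>0$, so $p'=m'=0$. The second half of \eqref{eq:kkt} shows that $a,b,c>0$. Bounding $a$, $b$ and $c$ by \eqref{eq:a}, \eqref{eq:b} and $L_c\le0$, we find
\[
12z\le6\Sigma\le11z+2p+a'-b'-5c'-3m.
\]
As $a'<z$, this forces $p>0$. By \eqref{eq:z} we then have $b'=c'=m=0$ and $2p+a'=z$, and the three bounds are equalities. In particular $3a=3z-2a'$ and $2c=z-a'$. Using $2o\le a+a'$, we get
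\[
L_{a'}=2a'-o-z+a+c\ge\tfrac23a'.
\]
So $a'=0$, whence $a=b=z$ and $p=c=z/2$. The inequalities $L_a\le0$, $2o\le a$, $L_b\le0$ and $2t\le b$ give $o=t=z/2$. Finally $t'=0$, and the vector is $\frac z2\delta$.
\end{proof}

Call a subset $J\subset\{t,y,\alpha,\beta,\gamma\}$ \emph{admissible} if it is one of
\[
\{t,\alpha,\beta\},\quad\{y,\beta\},\quad\{\gamma,y\},\quad\{\gamma,\beta\},\quad\{\gamma,\alpha\}.
\]
Let $F_J$ be obtained from $F$ by deleting those of $t,y,\alpha,\beta,\gamma$ that are not in $J$. Its Tits form is the restriction of $q_F$.

\begin{proposition}\label{prop:outer}
If $J$ is admissible, then $q_{F_J}$ is positive on nonzero nonnegative vectors.
\end{proposition}

\begin{proof}
Suppose not. Then there is a nonzero nonnegative vector, supported in $F_J$, with $q_F\le0$ and with $L_x\le0$ on its support. Write
\[
q_F=P-p(v+a-\gamma)+v^2+va+a^2+R,
\]
where
\begin{align*}
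P={}&p^2+u^2+t^2-u(p+t)+\varphi^2-\varphi(u-t)\\
&+b^2+\alpha^2+(b-\alpha)(u+v-p-t),\\
R={}&m^2-m(v+a)+\beta^2-\beta(v-m)+o^2-o(a-m)\\
&+w^2+wc+c^2-w(m-a)-c(m-v)+y^2-y(w+c-\gamma-\psi)\\
&+\gamma^2-\gamma(v+w-m)+\psi^2-\psi(w-m).
\end{align*}
Use $b^2+\alpha^2\ge(b-\alpha)^2$ and complete the squares in $\varphi$ and $b-\alpha$. This gives
\begin{equation}\label{eq:P0}
P\ge p^2-\tfrac14(p-v)^2+\tfrac12u(u-p-v)+\tfrac12t(t+v-p).
\end{equation}
Minimizing over $u$ and over $t\ge0$, we get
\begin{equation}\label{eq:P}
8P\ge
\begin{cases}
5p^2+2pv-3v^2-(p-v)_+^2&\text{always},\\
5p^2+2pv-3v^2&\text{if }t=0,\\
5p^2&\text{if }t=\alpha=0.
\end{cases}
\end{equation}
For the last line, discard the term $bv$ of $P$ and apply the second line with $v=0$.

\emph{Case 1: $\gamma=0$.} If $\psi>0$, then $L_\psi\le0$ gives $w>0$, while $L_\psi+L_w=\psi+w+a+c>0$. So $\psi=0$. Put $\kappa=\frac14$ if $y=0$ and $\kappa=\frac13$ if $y>0$. Then
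\[
w^2+wc+c^2+y^2-y(w+c)\ge\tfrac1{4\kappa}(w^2+c^2).
\]
At most one of $-\beta(v-m)$ and $-c(m-v)$ is negative, and likewise for $-o(a-m)$ and $-w(m-a)$. Therefore
\begin{equation}\label{eq:R}
R\ge m^2-m(v+a)-\kappa(v-m)^2-\kappa(a-m)^2.
\end{equation}
Minimizing over $m$ gives
\[
q_F\ge P-p(v+a)+\tfrac12(v+a)^2+\tfrac{1-2\kappa}4(v-a)^2.
\]
If $y=0$, the first line of \eqref{eq:P} yields
\[
8q_F\ge(2p-v-2a)^2+a^2+2va+(v-p)_+^2.
\]
If $y>0$, then $t=\alpha=0$ by admissibility, and
\[
q_F\ge\tfrac58p^2-p(v+a)+\tfrac12(v+a)^2,
\]
which is positive definite in $p$ and $v+a$. In both cases $p=v=a=0$. Then \eqref{eq:P0} and \eqref{eq:R} give $u=t=m=0$. What remains of $q_F$ is
\[
\varphi^2+b^2+\alpha^2+\beta^2+o^2+w^2+wc+c^2+y^2-y(w+c),
\]
which is positive definite. This is a contradiction.

\emph{Case 2: $\gamma>0$.} By admissibility $t=0$, and at most one of $y,\beta,\alpha$ is positive. From $L_\gamma\le0$ we get $v+w>p+m+y$. Hence $L_c=2c-m-y+v+w>0$, so $c=0$. Moreover $L_a>2a-o$ and $L_o\ge2o-a$, which forces $a=o=0$. Thus
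\[
q_F=P-p(v-\gamma)+v^2-v(m+\gamma)+\beta^2-\beta(v-m)+U,
\]
where
\[
U=m^2+m\gamma+\gamma^2+w^2-w(m+\gamma)+y^2+y\psi+\psi^2-y(w-\gamma)-\psi(w-m).
\]
Minimizing over real $y,\psi,w$, or over $\psi,w$ when $y=0$, we obtain
\[
U\ge\tfrac12(m+\gamma)^2,\qquad\text{and}\qquad U\ge\tfrac23(m^2+m\gamma+\gamma^2)\ \text{ if }y=0.
\]
We now apply \eqref{eq:P}. If $\alpha=\beta=0$, then
\[
q_F\ge\tfrac58p^2-pv+v^2-v(m+\gamma)+\tfrac12(m+\gamma)^2\ge\tfrac1{10}v^2+\tfrac12(m+\gamma-v)^2>0.
\]
If $\alpha=y=0$, then completing the square in $\beta$ gives
\[
q_F\ge\tfrac58p^2-p(v-\gamma)+\tfrac5{12}m^2-m(\tfrac12v-\tfrac23\gamma)+\tfrac34v^2-v\gamma+\tfrac23\gamma^2.
\]
This is visibly positive when $v=0$. Its minimum over real $p,m$ is $v(v+\gamma)/5$, so it is also positive when $v>0$. If $\beta=y=0$, then
\[
q_F\ge\tfrac58p^2-p(\tfrac34v-\gamma)+\tfrac23m^2-m(v-\tfrac23\gamma)+\tfrac58v^2-v\gamma+\tfrac23\gamma^2,
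\]
whose minimum over real $p,m$ is $(v+2\gamma)^2/40>0$. Each possibility contradicts $q_F\le0$.
\end{proof}

\begin{corollary}\label{cor:finite}
There are finitely many indecomposable modules supported in $C$, and finitely many supported in $F_J$ for admissible $J$. The only indecomposable module $X$ supported in $C$ with $\dim X_b\ge2$ is $X_0$.
\end{corollary}

\begin{proof}
We check that the algebras are separated. The spaces of $P_x$ have dimension at most one. Its radical is therefore indecomposable whenever the arrows leaving $x$ are linked to each other by commutative squares.

In $C$ this leaves only $x=a'$. The two summands of the radical lie in the components $\{b',p'\}$ and $\{c',m'\}$. In $F_J$ it leaves $x=p$ and $x=m$, each with two summands. For $x=p$, the component of $b$ is contained in $\{t,b\}$. For $x=m$, the component of $c$ is contained in $\{y,c\}$. Neither contains $a$, which lies in the support of the other summand.

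So Theorem \ref{thm:bongartz} applies, by Propositions \ref{prop:centre} and \ref{prop:outer}. Let $X$ be indecomposable and supported in $C$. The form $Q$ takes the value $2-\dim X_b$ on the dimension vector of $X\oplus k_t$. If $\dim X_b\ge2$, this vector is $\delta$ by Proposition \ref{prop:centre}. Then $X$ has the dimension vector of $X_0$, and so $X\cong X_0$.
\end{proof}

\section{The minimal rank --- proof}\label{sec:proof}

We first list the weights that fit into rank $\rho_n$. Let $\zeta=(\nil|1^5)$, and let $H$ be the set of the four weights $(\mu|\nu)$ with $|\mu|=|\nu|=2$.

\begin{lemma}\label{lem:ranks}
Let $n\ge21$.
\begin{enumerate}
\item If $D(\lambda)\le\rho_n$, then a shift of $\lambda$ lies in $W\cup H\cup\{\zeta,\zeta'\}$.
\item For $x\in H$ we have $D(x)+2D(c)>\rho_n$.
\item Let $d$ have rank at most $\rho_n$. Then $d_t+d_{t'}\le1$, and the part of the support of $d$ in $F$ is contained in $F_J$ for some admissible $J$.
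\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $n=21$ we have $\rho_n=52163$, while
\[
\binom n6,\qquad\binom{n+4}5,\qquad4\binom n5,\qquad D(1|21)=\frac{n^2(n^2-4)}3
\]
equal $54264$, $53130$, $81396$ and $64239$. After division by $n^4$, these four functions increase for $n\ge21$, whereas $\rho_n/n^4$ decreases. So all four exceed $\rho_n$.

Shift $\lambda$ to the form $(\mu|\nu)$, with all columns of $\mu$ and $\nu$ of height at most $n/2$. By the formula for $D$, deleting a column does not increase $D$. Hence all columns have height at most $5$.

Suppose that there are at least two columns and at least five boxes. Delete columns for as long as both properties persist. The number of boxes is then some $e$ with $5\le e\le10$. If a single row is left, then $e=5$ and $D=\binom{n+4}5$.

Otherwise, let $f^\mu$ denote the number of standard tableaux of shape $\mu$. Restriction to $\GL_{|\mu|}\times\GL_{n-e}\times\GL_{|\nu|}$ shows that the torus character $(1^{|\mu|},0^{n-e},(-1)^{|\nu|})$ has multiplicity at least $f^\mu f^\nu$ in the representation of $\GL_n$ with highest weight $(\mu|\nu)$. Counting its permutations gives
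\[
D(\mu|\nu)\ge f^\mu f^\nu\binom e{|\mu|}\binom ne\ge4\binom n5 .
\]
Here we use that $f^\mu\ge4$ for a partition of $e\ge5$ other than a row or a column.

Both alternatives contradict $D(\lambda)\le\rho_n$. So $\lambda$ is $\zeta$ or $\zeta'$, or it has at most four boxes. The weights with at most four boxes are those in $W\cup H$, together with $(1|21)$ and $(21|1)$, which are too large.

(2) The least value of $D$ on $H$ is $D(11|11)=n^2(n+1)(n-3)/4$, and
\[
12\bigl(D(11|11)+2D(c)-\rho_n\bigr)=n^4-18n^3-55n^2-12n+12>0.
\]

(3) In units of $n(n^2-1)/24$, the values of $D$ at $t,y,\alpha,\gamma,\beta$ are
\[
4n+12,\qquad4n-12,\qquad3n+6,\qquad3n-6,\qquad2n.
\]
The rank $\rho_n$ is less than $7n-6$ units, because
\[
8\bigl(D(y)+D(\alpha)-\rho_n\bigr)=n^4-18n^3-25n^2+10n+8>0.
\]
This gives $d_t+d_{t'}\le1$. It also shows that the support contains none of $\{t,y\}$, $\{t,\gamma\}$, $\{y,\alpha\}$, $\{\alpha,\beta,\gamma\}$ and $\{y,\beta,\gamma\}$, which proves the last claim.
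\end{proof}

Next we separate the centre $C$ from the rest of $W$. Recall that a representation of a quiver of type $A$ is a direct sum of interval modules. Moreover, any nonzero vector at an end vertex lies in an interval direct summand. Indeed, the interval modules containing that vertex are totally ordered by the existence of a homomorphism that is nonzero there. Among the summands in which the vector has a nonzero component, take one that maps to all the others, and replace it by the appropriate graph.

\begin{lemma}\label{lem:injective}
Let $X$ be an indecomposable module supported in $C$, with $X_z\ne0$. Then the maps $X_c\to X_z$, $X_p\to X_b$ and $X_m\to X_a$ are injective.
\end{lemma}

\begin{proof}
Restrict $X$ to the subquiver
\[
c\leftarrow m\rightarrow a\leftarrow p\rightarrow b.
\]
No arrow of $C$ enters it from outside. So an interval summand $Y$ of the restriction that is killed by the arrows to $z$ and $o$ would be a summand of $X$. This is impossible, as $X_z\ne0$. Note that the two commutative squares force all standard basis vectors of $Y$ to have the same image in $X_z$.

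Suppose that a nonzero vector of $X_c$ maps to zero in $X_z$, and let $Y$ be an interval summand containing it. Then $Y$ is killed by the arrows to $z$. It is also killed by $a\to o$, since $Y_a$ is the image of $Y_m$ and the path $m\to a\to o$ is zero. This is a contradiction.

Suppose that a nonzero $\eta\in X_p$ maps to zero in $X_b$, and hence in $X_z$ and $X_{a'}$. If its image in $X_o$ is nonzero, then $\eta$ generates a submodule supported on $p\to a\to o$. A linear form on $X_o$, pulled back to $X_a$ and $X_p$, gives a retraction onto this submodule, which is impossible. If its image in $X_o$ is zero, then consider the sum of the interval summands that contain $p$ but not $b$. This sum contains $\eta$ and has $p$ as an end vertex. So $\eta$ lies in an interval summand, and that summand is killed by the arrows to $z$ and $o$. This is again impossible.

Finally, a vector in the kernel of $X_m\to X_a$ maps to zero in $X_z$, and hence in $X_c$. If it were nonzero, it would span a summand $k_m$.
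\end{proof}

\begin{proposition}\label{prop:split}
Let $N$ be a module supported in $W$.
\begin{enumerate}
\item If $N_z=0$, then $N$ is the direct sum of a module supported in $F$ and a module supported in $F'$. There are finitely many such $N$ of rank at most $\rho_n$.
\item If $N_t=N_{t'}=0$, then $N=N_1\oplus N_2$, where $(N_2)_z=0$ and $N_1$ is a sum of indecomposable modules $X$ supported in $C$ with $X_z\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The sets $F$ and $F'$ are linked only through $o$, and the path $a\to o\to a'$ is zero. Assign the kernel of $N_o\to N_{a'}$ to $F$, and a complement of it to $F'$. This gives the decomposition. Finiteness follows from Lemma \ref{lem:ranks}(3), Corollary \ref{cor:finite} and duality.

(2) The restriction of $N$ to $C$ is a module. Let $X$ be an indecomposable summand of it with $X_z\ne0$. The arrows that enter $C$ from the rest of the support are among
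\[
u\to p,\quad v\to p,\quad y\to c,\quad w\to m,\quad v\to m.
\]
Compose each with the projection to $X$. By the relations, the first two composites are killed by $X_p\to X_b$, the third by $X_c\to X_z$, and the fourth by $X_m\to X_a$. They vanish by Lemma \ref{lem:injective}. Since the second vanishes, the fifth is killed by $X_m\to X_a$, and it vanishes too.

Hence the projection $N\to X$ is a homomorphism. By duality so is the inclusion $X\to N$. Thus $X$ is a summand of $N$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $d$ be a minimal dimension vector of rank at most $\rho_n$. We show that, up to shift and mirror, $d=\delta$, and that all but finitely many modules with this dimension vector are of the form $M(\xi)$. This suffices, since every infinite vector dominates a minimal one and $\delta$ has rank $\rho_n$.

No arrow joins two different shifts of $W\cup H\cup\{\zeta,\zeta'\}$. By Lemma \ref{lem:ranks}(1) we may therefore assume that $d$ is supported in this set. The neighbours in it of a vertex of $H$ are among $b,c,b',c'$, and $D(b)\ge D(c)$. So Lemmas \ref{lem:neighbours} and \ref{lem:ranks}(2) show that $d$ vanishes on $H$. The only arrows at $\zeta$ or $\psi$ are $\zeta\to\psi\to w$, and their composite is zero. Hence $M_\zeta$ and its image form a direct summand of any module $M$ with dimension vector $d$. By minimality $d_\zeta=0$, and likewise $d_{\zeta'}=0$.

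Thus $d$ is supported in $W$. If $d_t=d_{t'}=0$, then $d$ is not infinite, by Proposition \ref{prop:split} and Corollary \ref{cor:finite}. By Lemma \ref{lem:ranks}(3) and duality we may assume that $d_t=1$ and $d_{t'}=0$.

Let $M$ have dimension vector $d$. Define $N\subset M$ by
\[
N_t=0,\qquad N_u=\ker(M_u\to M_t),\qquad N_x=M_x\ \text{ for }x\ne t,u.
\]
This is a submodule, because the paths $\varphi\to u\to t$ and $\alpha\to u\to t$ are zero. The quotient $T=M/N$ is either $k_t$ or the interval module $u\to t$. Write $N=N_1\oplus N_2$ as in Proposition \ref{prop:split}(2).

Suppose first that $X_0$ is a summand of $N_1$. Since $X_0\oplus k_t$ has rank $\rho_n$, we get $N=X_0$ and $T=k_t$. Then $M$ is $X_0\oplus k_t$ or some $M(\xi)$.

It remains to see that there are finitely many other possibilities for $M$. We have
\[
M\cong(M/N_1)\times_T(M/N_2).
\]
The two surjections onto $T$ are determined by their components at $t$, so they are unique up to scalars. These scalars can be absorbed by automorphisms of the factors. Thus $M$ is determined by the isomorphism classes of $M/N_1$ and $M/N_2$.

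There are finitely many choices for $M/N_1$, by Proposition \ref{prop:split}(1), and finitely many for $N_1$, by Corollary \ref{cor:finite}. The module $M/N_2$ is determined by $N_1$ and one vector. This vector lies in $(N_1)_b$ if $T=k_t$, and in $(N_1)_p$ otherwise. Since no summand of $N_1$ is $X_0$, Lemma \ref{lem:injective} and Corollary \ref{cor:finite} give
\[
\dim X_p\le\dim X_b\le1
\]
for every indecomposable summand $X$ of $N_1$. The torus that rescales the summands therefore has finitely many orbits on $(N_1)_b$ and on $(N_1)_p$. So there are finitely many choices for $M/N_2$.
\end{proof}

\section{An example: projective three-space}\label{sec:three}

Let $n=3$. We drop the names of Section \ref{sec:statement}. The \emph{type} of a weight is $(i,j)=(\lambda_1-\lambda_2,\lambda_2-\lambda_3)$, so that $D=(i+1)(j+1)(i+j+2)/2$. The weight has one neighbour of each of the types
\[
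(i\pm1,j),\quad(i,j\pm1),\quad(i+1,j-1),\quad(i-1,j+1)
\]
that has nonnegative entries.

For $h\in\ZZ$ let $z_h=(h+1,h,h-1)$, so that $D(z_h)=8$. With indices modulo $3$, and suppressing $h$ from the notation, put
\[
x_i=z_h+e_i,\qquad y_i=z_h-e_i,\qquad w_i=z_h+e_{i-1}-e_i.
\]
For $i=1,2,3$ the values of $D$ are $15,6,3$ at $x_i$, then $3,6,15$ at $y_i$, and $1,10,10$ at $w_i$.

The three vertices $x_i$ next to $z_h$ and the three vertices $y_j$ next to $z_{h+1}$ form a \emph{hexagon}, with arrows $x_i\to y_j$ for $i\ne j$ and no relations. Placing a line at each of its vertices gives a one parameter family of modules of rank $48$. This is the bound $s_3\le r_3$ of \cite{MH}.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Suppose that $d$ is minimal and has rank at most $47$.

\emph{Step 1: the support.} We apply Lemma \ref{lem:neighbours}, listing types up to transposition. Weights of type $(2,2)$, $(3,2)$, $(4,1)$, or $(i,0)$ with $i\ge5$, have $D\ge21$, and all their neighbours have $D\ge15$. They would force the rank to be at least $51$.

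A weight of type $(3,1)$ has $D=24$. The remaining rank is at most $23$, so its neighbour of type $(3,0)$ must have multiplicity $2$. That neighbour needs further neighbours, each with $D\ge6$, and these do not fit. A weight of type $(4,0)$ now has only one available neighbour, of type $(3,0)$. The same reasoning gives rank at least $15+2\cdot10+3\cdot6=53$.

The weights with $D\le47$ that remain are exactly the $z_h$, $x_i$, $y_i$ and $w_i$. The only arrows at $w_i$ are $y_i\to w_i\to x_{i-1}$, and their composite equals the path through $z_h$. The following paths are zero, because the other middle corner of their square is absent:
\begin{equation}\label{eq:zero}
x_{i-1}\to y_i\to w_i,\qquad w_{i+1}\to x_i\to y_{i+1},\qquad y_i\to z_h\to x_{i+1}.
\end{equation}

\emph{Step 2: cutting into strings.} Let $M$ be indecomposable with dimension vector $d$. It has no summand $k_{w_i}$. So the factorization $M_{y_i}\to M_{w_i}\to M_{x_{i-1}}$ is determined up to isomorphism by its composite, the kernel of the first map and the image of the second.

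Replace each $w_i$ by two vertices: a sink $w_i^-$ attached to $y_i$, carrying the image of the first map, and a source $w_i^+$ attached to $x_{i-1}$, carrying the image of the second. The resulting quiver representation $\widetilde M$ determines $M$. We show that there are finitely many possibilities for $\widetilde M$.

Delete the vertices $z_h$. What remains is a disjoint union of hexagons, each with six pendant vertices. Since the rank is less than $48$, the vector $d$ vanishes at some vertex of each hexagon, so $\widetilde M$ lives on a forest. With the first two relations in \eqref{eq:zero}, this forest defines a string algebra. By \cite[\S3]{BR}, the restriction of $\widetilde M$ is a direct sum of \emph{strings}. These are representations supported on a path in the underlying forest, with one dimensional spaces and identity maps.

A string meets its hexagon in an arc. By commutativity, all basis vectors on the arc have the same image in $M_{z_{h+1}}$. This image is zero if one end of the arc is an $x_i$. Dually, the map from $M_{z_h}$ into the string is given by one linear form, which is zero if one end of the arc is a $y_j$. So a string is attached to at most one of the vertices $z_h$.

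Thus $\widetilde M$ is a direct sum of unattached strings and \emph{stars}. A star consists of a space $Z=M_{z_h}$, some incoming strings, each attached by a vector of $Z$, and some outgoing strings, each attached by a linear form on $Z$. It suffices to show that there are finitely many stars.

\emph{Step 3: counting stars.} Call a string \emph{heavy} if it contains $x_1$ or $y_3$, where $D=15$, and \emph{light} otherwise. There are six light incoming strings. They form two chains of homomorphisms, each of which is the identity on common vertices:
\[
(y_1w_1^-)\to(y_1)\to(y_1x_3y_2w_2^-)\to(y_1x_3y_2),\qquad (y_2w_2^-)\to(y_2).
\]
Using these, we may add to the vector of a string any multiple of the vector of a later string in the same chain. So, up to automorphisms of the sum of the strings, the vectors of a chain are determined by a flag in $Z$. Its terms are the spans of the vectors belonging to the final segments of the chain.

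Dually, the light outgoing strings form two chains, and their linear forms are determined by two flags of kernels. All strings in one of these chains contain $x_3$, and all strings in the other contain $x_2$.

By \eqref{eq:zero}, the paths $y_1\to z_h\to x_2$ and $y_2\to z_h\to x_3$ are zero. So the four flags concatenate into two. Two flags admit a common adapted basis. Hence there are finitely many possibilities for the light part of the star, and the diagonal torus of that basis lifts to its automorphisms.

Each heavy string adds a vector or a linear form, which matters only up to a scalar. If there is at most one heavy string, the torus leaves finitely many possibilities. If there are at least two, then $8\dim Z+30\le47$, so $\dim Z\le2$. For $\dim Z\le1$ finiteness is clear. For $\dim Z=2$ there are exactly two heavy strings and no light ones, and two lines in a plane have finitely many relative positions.

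So $d$ is not infinite, a contradiction. Therefore $s_3=48$.
\end{proof}

\end{document}
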